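\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{setting}[theo]{Setting}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bG}{\mathbf G}
\newcommand{\fB}{\mathfrak B}
\newcommand{\wt}{\widetilde}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} (\textbf{#2}).}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

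\title[Generalized klt pairs with nef adjoint divisor]{Structure theorem for generalized klt pairs\\ with nef adjoint divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta+\bM)$ be a projective generalized klt pair whose adjoint divisor $N$ is nef. Let $\delta$ be the numerical dimension of $N$ minus that of its restriction to a general MRC fiber. We prove that if $\delta=0$, then $X$ itself has a holomorphic MRC fibration onto a Calabi-Yau variety with canonical singularities, and that this fibration becomes locally constant after a quasi-\'etale base change. The case $N=0$ strengthens the structure theorem of Matsumura and Wang, and the existence of an $N$ with $\delta=0$ characterizes the klt pairs with this structure. For arbitrary $\delta$, we show that $\delta$ bounds the variation of the MRC fibers, and that $X$ has a canonical almost holomorphic fibration whose general fibers have the above structure.
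\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Structure of varieties with nef anti-canonical divisor}
We work over $\CC$. The maximal rationally connected (MRC) fibration $\psi\colon X\dto Y$ splits a variety into rationally connected fibers $X_y$ and a non-uniruled base. In general it is only almost holomorphic, and its fibers vary and degenerate.

Cao and H\"oring \cite{CH19} showed that none of this happens when $X$ is smooth and $-K_X$ is nef. After the works \cite{CCM21,Wan22}, Matsumura and Wang \cite[Theorem 1.1]{MW} treated all projective klt pairs $(X,\Delta)$ with $-(K_X+\Delta)$ nef. They proved that some finite quasi-\'etale cover of $X$ has a locally constant MRC fibration onto a klt Calabi-Yau variety. Matsumura, Wang, Wu and Zhang \cite{MWWZ} extended this to K\"ahler generalized klt pairs with $K_X+\Delta+\bM_X\equiv0$.

These theorems leave two questions. First, they describe a cover of $X$, whose MRC fibers can have smaller dimension than those of $X$. What can be said about the MRC fibration of $X$ itself? Second, they force $-K_{X_y}$ to be pseudo-effective, although their conclusion holds for the product of a Calabi-Yau variety with any rationally connected variety. What is the exact condition for the conclusion, and what remains when that condition fails?

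\subsection{Generalized klt pairs with nef adjoint divisor}
Let $(X,\Delta+\bM)$ be a projective generalized klt pair, with rational coefficients, whose \emph{adjoint divisor} $N:=K_X+\Delta+\bM_X$ is nef. The basic example is a klt pair $(X,\Delta)$ together with a nef divisor $N$ such that $N-(K_X+\Delta)$ is nef. Every klt pair has such divisors. We define the \emph{defect} by
\[
\delta:=\nu(N)-\nu(N|_{X_y})\geq0,
\]
where $\nu$ is the numerical dimension and $X_y$ is a general MRC fiber.

\begin{theo}\label{thm-main}
Let $(X,\Delta+\bM)$ be a projective generalized klt pair with nef adjoint divisor $N$. Assume that $\nu(N)=\nu(N|_{X_y})$. Then the following hold.
\begin{enumerate}
\item $X$ has a holomorphic and equidimensional MRC fibration $\psi\colon X\to Y$.
\item $Y$ has canonical singularities and $K_Y\sim_\QQ0$.
\item There is a finite quasi-\'etale Galois cover $Y'\to Y$ such that the normalized base change $X'$ is quasi-\'etale over $X$, and $X'\to Y'$ is locally constant with respect to $(X',\Delta')$. Here $\Delta'$ is the pullback of $\Delta$.
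\end{enumerate}
In particular, $(X,\Delta)$ is locally trivial over the smooth locus of $Y$.
\end{theo}

The case $N\equiv0$ contains \cite[Theorem 1.1]{MW}, and also the main theorem of \cite{MWWZ} for projective pairs with rational data. Even there the conclusion is stronger: (1) and (2) need no cover, and the cover in (3) does not change the general fiber. We do not treat K\"ahler varieties. The hypothesis cannot be weakened, since it is also necessary.

\begin{theo}\label{thm-iff}
A projective klt pair $(X,\Delta)$ satisfies $(1)$--$(3)$ of Theorem \ref{thm-main} if and only if there is a nef $\QQ$-divisor $N$ such that $N-(K_X+\Delta)$ is nef and $\nu(N)=\nu(N|_{X_y})$.
\end{theo}

Our last result allows any defect. Let $\Var(\psi,\Delta)$ be the number of moduli of the pairs $(X_y,\Delta|_{X_y})$. Precisely, it is the least dimension of the target of a dominant map $Y\dto S_0$ such that these pairs are mutually isomorphic over a dense open subset of a very general fiber. For a curve $C\subset Y$ through a general point, let $X_C\subset X$ be the closure of the union of the general fibers over $C$.

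\begin{theo}\label{thm-general}
Let $(X,\Delta+\bM)$ be a projective generalized klt pair with nef adjoint divisor $N$, and let $\psi\colon X\dto Y$ be an MRC fibration with $Y$ smooth.
\begin{enumerate}
\item We have $\max\{\kappa_\sigma(K_Y),\Var(\psi,\Delta)\}\leq\delta$.
\item There is a dominant map $Y\dto S$ such that $X\dto S$ is an almost holomorphic fibration whose general fibers satisfy the hypothesis, and hence the conclusion, of Theorem \ref{thm-main}. A curve $C$ through a very general point of $Y$ is contracted in $S$ if and only if $\nu(N|_{X_C})=\nu(N|_{X_y})$. Moreover $\dim S\geq\delta$.
\item If the statement {\rm(GA)} below holds in dimension $\dim Y$, then $\dim S=\delta$.
\end{enumerate}
\end{theo}

Here (GA) is a form of the Generalised Abundance Conjecture of Lazi\'c and Peternell \cite{LP20}.
\begin{itemize}
\item[(GA)] If $Y$ is smooth, projective and not uniruled, and $\lambda$ is a nef $\QQ$-divisor, then for some rational $t>0$ the divisor $K_Y+t\lambda$ has a minimal model on which it is numerically equivalent to a semiample divisor.
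\end{itemize}
Some such input is unavoidable in (3). Indeed, for a non-uniruled $X$, the equality $\dim S=\delta$ says that the nef dimension of $N$ is $\nu(N)$. Generalised Abundance and the existence of minimal models of generalized pairs are announced in the preprints \cite{OAIa,OAIb}. They imply (GA), because for $t\gg0$ an MMP with scaling is $\lambda$-trivial \cite[Lemma 4.4]{BZ16} and terminates once a minimal model exists \cite{HL22}. Only (3) is conditional, and nothing else in this paper uses these preprints.

Part (1) is a numerical analogue, for generalized pairs, of Viehweg's conjecture $C^+_{n,m}$. For ordinary pairs, bounds of this type are due to Ambro \cite{Amb05} for log Calabi-Yau fibers and to Kov\'acs and Patakfalvi \cite{KP17} for fibers of log general type.

\subsection{Strategy of the proof}
As in \cite{CH19,CCM21,MW}, local constancy comes from numerically flat direct images, and these come from weak positivity and Viehweg's fiber product trick \cite{Vie83}. The new difficulty is that $N|_{X_y}$ need not be trivial, big, or even abundant, so there is no fibration attached to it.

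The key step is Proposition \ref{prop-key}. Using a tower of Mori fiber spaces, it produces a relatively big divisor that is no more positive along $Y$ than $N$ is. The tower is built by a known argument on pseudo-effective thresholds (cf.\ \cite{DHP13,BZ16}). When $\delta=0$ we obtain a locally constant birational model of $X$, and we identify $X$ by comparing log discrepancies. No foliations are needed. For arbitrary $\delta$ we use a variant of Koll\'ar's ampleness lemma \cite{Kol90} and the nef reduction \cite{BCE02} of a natural class on $Y$.

\subsection*{Organization of the paper}
Section \ref{sec-pre} collects preliminary results. Section \ref{sec-direct} constructs and studies the direct image sheaves. Section \ref{sec-MRC} proves the three theorems.

\section{Preliminary results}\label{sec-pre}

\subsection{Notation and conventions}
Varieties are projective and divisors have rational coefficients. We often omit pullbacks from the notation. We write $G\succeq G'$ if $G-G'$ is pseudo-effective. The letter $c$ denotes a positive constant that may change from line to line. An open set is \emph{big} if its complement has codimension at least two. A \emph{fibration} $f$ is a surjective morphism with connected fibers, and a divisor is \emph{$f$-exceptional} if its image has codimension at least two. We use $\kappa_\sigma$ and $N_\sigma$ as in \cite{Nak04}.

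For generalized pairs we follow \cite{BZ16}. The nef part $\bM$ of $(X,\Delta+\bM)$ is given by a nef divisor $M$ on a log resolution $V$. The equality $K_V+\Xi+M=N$ defines the \emph{crepant boundary} $\Xi$, and similarly on higher models. The log discrepancy $a(v)$ of a divisor $v$ over $X$ is one minus its coefficient in the crepant boundary. The pair is \emph{generalized klt} if $\Delta\geq0$ and $a(v)>0$ for all $v$. In that case only finitely many exceptional divisors have $a(v)\leq1$ \cite[Proposition 2.36]{KM98}. Moreover, $X$ has a small $\QQ$-factorialization and supports a klt pair \cite{BCHM10,BZ16}. Hence it has an almost holomorphic MRC fibration with rationally connected general fibers \cite{HM07}. A smooth model of the base has pseudo-effective canonical divisor \cite{GHS03,BDPP13}.

A divisor $P$ on a smooth variety is \emph{admissible} if it is given as $P=\Delta+M$, where $M$ is nef and $\Delta$ is a simple normal crossing divisor with coefficients in $[0,1)$.

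\subsection{Positivity of direct image sheaves}
A torsion-free sheaf $\cE$ on a normal variety is \emph{weakly positive} if, for every ample line bundle $A$ and every $a>0$, the sheaf $(\Sym^{ab}\cE)^{**}\otimes A^b$ is generically generated for some $b>0$. This property depends only on a big open set. It is preserved by tensor products, determinants, finite pullbacks and generically surjective maps. In rank one it means pseudo-effectivity.

The next theorem follows from \cite{PT18} in the form \cite[Theorem 2.2(1)]{CCM21}, since weakly positively curved sheaves are weakly positive \cite[Proposition 2.4]{Mat23}.

\begin{theo}\label{thm-wp}
Let $f\colon V\to Y$ be a fibration of smooth varieties, $A_Y$ an ample divisor on $Y$, $B$ a Cartier divisor on $V$, and $m$ a positive integer. Assume that for every rational $\eta>0$ we have $B+\eta f^*A_Y\sim_\QQ m(K_{V/Y}+\Gamma_\eta)$, where $\Gamma_\eta\geq0$ is klt on a general fiber. Then $f_*\OO_V(B)$ is weakly positive.
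\end{theo}

For such an $f$, with very general fiber $F$ of dimension $d$, fix a very ample divisor $H_V$. Set $\deg B:=B\cdot H_V^{d-1}\cdot F$, and $\deg B:=0$ if $d=0$. The multiplicities of an effective divisor on $F$ are at most its degree.

\begin{lemm}\label{lem-pos}
Let $P=\Delta+M$ be admissible on $V$, with the coefficients of $\Delta$ at most $1-\varepsilon_0$, where $0<\varepsilon_0<1$. Set $D:=K_{V/Y}+P$.
\begin{itemize}
\item[(a)] Let $G$ be pseudo-effective and big over $Y$, with $\deg G<\varepsilon_0$. If $B\sim_\QQ m(D+G)$ is Cartier for an integer $m>0$, then $f_*\OO_V(B)$ is weakly positive.
\item[(b)] If $D|_F$ is pseudo-effective, then so is $D$.
\item[(c)] Assume that $D|_F$ is pseudo-effective. Let $B$ be Cartier with $\cE:=f_*\OO_V(B)$ of rank $r>0$, and let $m>\deg B/\varepsilon_0$ be an integer. For every ample $A$ on $V$ there is an $f$-exceptional $Z\geq0$ with
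\[
B+mD+A+Z\succeq\tfrac1rf^*\det\cE.
\]
\end{itemize}
\end{lemm}

\begin{proof}
By convexity, $(F,\Delta+\Gamma)$ is klt whenever $(F,\Gamma/\varepsilon_0)$ is klt. The same holds on $F^r$.

(a) For $\eta>0$ the divisor $G+\eta f^*A_Y$ is big. Write it as an ample divisor $A'$ plus an effective divisor, which has degree less than $\varepsilon_0$. Represent $M+A'$ by a general effective divisor and apply Theorem \ref{thm-wp}.

(b) By flattening, $f$ has a birational model $f'$ such that $f'$-exceptional divisors are exceptional over $V$. Apply (a) to $f'$ with $G$ small and ample, and push forward to $V$. See also \cite[Theorem 3.4]{CP19}.

(c) Let $Y^\circ$ be a big open set over which $f$ is flat and $\cE$ is locally free. The $r$-fold fiber product of $V$ over $Y^\circ$ is integral and Gorenstein, with relative dualizing sheaf $\boxtimes\,\omega_{V/Y}$. Let $g\colon V^{(r)}\to Y$ be a resolution of the main component of the fiber product over $Y$, with general fiber $F^r$. For a divisor $G$ on $V$, let $G^{(r)}$ be the sum of its $r$ pullbacks. The inclusion $\det\cE\to\cE^{\otimes r}$ gives an effective divisor $\Gamma\sim B^{(r)}-g^*\det\cE+Z_0$, with $Z_0$ supported over $Y\setminus Y^\circ$.

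The log canonical threshold of $\Gamma|_{F^r}$ at a point $(x_1,\dots,x_r)$ is at least $1/\deg B$. Indeed, give local coordinates at the $x_i$ general weights close to $1$. At each $x_i$, choose a basis of $H^0(F,B)$ with distinct initial monomials. These monomials have degree at most $\deg B$. Hence the initial monomial of any element of $H^0(F,B)^{\otimes r}$ has all exponents at most $\deg B$, and the bound follows by semicontinuity.

Thus $\Delta^{(r)}+\Gamma/m$ is klt on $F^r$. Since $(M+A/m)^{(r)}$ is semiample, Theorem \ref{thm-wp} shows that
\[
g_*\OO\big(l(mK_{V^{(r)}/Y}+mP^{(r)}+A^{(r)}+\Gamma)\big)
\]
is weakly positive for sufficiently divisible $l$. Put $B':=B+mD+A$. On a big open set, the trace map embeds this sheaf in $(f_*\OO(lB'))^{\otimes r}\otimes(\det\cE)^{-l}$, which has the same positive rank and is therefore weakly positive. The pullback of the latter maps nontrivially to $\OO(lrB'-lf^*\det\cE)$. Hence, for $\eta>0$, the divisor $B'-\frac1rf^*\det\cE+\eta f^*A_Y$ becomes $\QQ$-effective after adding an $f$-exceptional divisor. Since $A$ is arbitrary, (c) follows.
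\end{proof}

\subsection{Flatness and locally constant fibrations}\label{subsec-flat}
A klt variety has a maximally quasi-\'etale Galois cover \cite[Theorem 1.5]{GKP16}. The following criterion is known (cf.\ \cite{HP19}). We recall why smoothness in codimension two is not needed.

\begin{theo}\label{thm-flat}
Let $\cE$ be a weakly positive reflexive sheaf on a $\QQ$-factorial klt variety, with $\det\cE\equiv0$. Then its reflexive pullback to a maximally quasi-\'etale cover is a numerically flat vector bundle.
\end{theo}

\begin{proof}
The smooth case is \cite[Theorem 1.2]{HIM22}. In general, $\cE$ is semistable. Restrict it to a very general complete intersection surface, and take a finite cover of the surface on which the reflexive pullback is locally free. On a resolution of this cover, the bundle is numerically flat by the smooth case. Hence the second orbifold Chern number of $\cE$ vanishes. A semistable reflexive sheaf with vanishing orbifold Chern numbers becomes locally free on a maximally quasi-\'etale cover \cite{LT18}. Now apply the smooth case on a resolution of that cover.
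\end{proof}

By \cite[Corollary 3.10]{Sim92} and \cite{DPS94}, numerically flat bundles on a smooth variety carry canonical flat connections. These are compatible with tensor operations, and all morphisms between such bundles are parallel. The same holds on a klt variety, because a resolution has the same fundamental group \cite{Tak03}.

Let $Y$ be klt, and let $\pi_1(Y)\to\bG$ be a homomorphism with Zariski dense image in a linear algebraic group. Let $F$ be a rationally connected $\bG$-variety of dimension $d$ with rational singularities. Set
\[
W(F):=(Y^{\rm univ}\times F)/\pi_1(Y)\longrightarrow Y.
\]
This is a projective variety. An invariant divisor on $F$ induces a divisor on $W(F)$, and the fibration is \emph{locally constant} with respect to the resulting pair \cite[Definition 2.3]{MW}. We call a $\QQ$-line bundle on $W(F)$ \emph{constant} if a multiple is induced by a $\bG$-linearized line bundle on $F$. We use three facts.
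\begin{itemize}
\item[(F1)] Every line bundle on $W(F)$ is $\QQ$-linearly equivalent to a constant one plus a pullback from $Y$ \cite[Lemma 2.4]{MW}. The reason is that $\Pic(F)$ is discrete, so a $\pi_1(Y)$-invariant class has a $\bG$-linearizable multiple.
\item[(F2)] A product of $d+1$ constant classes has degree zero over every curve in $Y$. For the power of a relatively ample class this holds because the direct images are flat bundles. The general case follows by multilinearity.
\item[(F3)] Suppose that the bundle associated with a faithful representation of $\bG$ is numerically flat. Then so is the bundle associated with any representation, since it is a parallel subquotient of a tensor construction. Hence relatively ample constant classes are nef. If the connection on the first bundle is the canonical one, then so are all the others.
\end{itemize}

\section{Direct image sheaves on the base of MRC fibrations}\label{sec-direct}

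\subsection{Setting and goal for this section}

\begin{setting}\label{setting}
Let $(X,\Delta+\bM)$ be generalized klt with nef adjoint divisor $N$. Fix a very ample divisor $A$ on $X$ and a small $\QQ$-factorialization $X^{q}\to X$. By flattening, choose an MRC fibration $\psi\colon X\dto Y$ such that $Y$ is smooth and the closure $\bar X\subset X\times Y$ of the graph is flat over $Y$.

Let $V$ be a log resolution that dominates $\bar X$ and $X^q$ and on which $\bM$ is given by a nef divisor $M$. Denote the morphisms by $\pi\colon V\to X$ and $f\colon V\to Y$. Every $f$-exceptional divisor is $\pi$-exceptional. Let $F=F_y$ be a general fiber of $f$, and set
\[
d:=\dim F,\qquad n:=\dim Y,\qquad k:=\nu(N|_F),\qquad\delta=\nu(N)-k.
\]
Let the $\Delta_i$ be the strict transforms of the components of $\Delta$ together with all $\pi$-exceptional prime divisors. Choose an admissible $P=\sum b_i\Delta_i+M$ with all $b_i>0$ such that $K_V+P=N+E$, where $E\geq0$ is $\pi$-exceptional. Set $D:=K_{V/Y}+P$.
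\end{setting}

We write $G\succeq_XG'$ if the pushforward of $G-G'$ to $X^q$ is pseudo-effective. Equivalently, $G+E'\succeq G'$ for some $\pi$-exceptional $E'\geq0$. We measure the positivity of $N$ along $Y$ by the convex cone
\[
\Theta:=\{H\text{ a divisor on }Y\mid cN\succeq_Xf^*H\text{ for some }c>0\}.
\]
Lemma \ref{lem-pos}(b) gives $D\succeq0$, so $K_Y\in\Theta$. Since $K_Y\succeq0$, we have $N\succeq_XD$. Lemma \ref{lem-pos}(c) then gives a constant $c_0$ such that
\begin{equation}\label{eq-det}
B+c_0(1+\deg B)N\succeq_X\tfrac1rf^*\det f_*\OO_V(B)
\end{equation}
for every Cartier divisor $B$ whose direct image has rank $r>0$.

\begin{lemm}\label{lem-kappa}
Every pseudo-effective $H\in\Theta$ satisfies $\kappa_\sigma(H)\leq\delta$.
\end{lemm}

\begin{proof}
Let $cN+E'\succeq f^*H$, and let $m$ be sufficiently divisible. There is an ample $A_1$ on $V$ such that $m(cN+E'-f^*H)+A_1$ has a section for all such $m$ \cite[V.1.4]{Nak04}. By Fujita vanishing, there is an ample $A_2$ such that $mN+A_2$ has at least $c'm^k$ sections that are linearly independent on a fixed smooth fiber, and hence over $\CC(Y)$. For any ample $A_Y$ on $Y$, we obtain
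\[
c'm^k\,h^0(Y,mH+A_Y)\leq h^0\big(V,m((1+c)N+E')+A_1+A_2+f^*A_Y\big).
\]
Pushing forward to $X$ shows that the right-hand side is $O(m^{\nu(N)})$.
\end{proof}

The main goal of this section is the following theorem.

\begin{theo}\label{thm-direct}
There are an integer $q>0$, with $qN$ and $qM$ Cartier, and a Cartier divisor $Q$ on $V$ with the following properties.
\begin{enumerate}
\item $Q$ is big over $Y$, and $Q\sim_{\QQ,Y}q(K_V+\Gamma)$ for a klt pair $(V,\Gamma)$.
\item $cQ\succeq D$ and $cQ\succeq P$ for some $c>0$.
\item Let $\fB$ be the semigroup of formal sums
\[
B=mQ+jqM+j'qN-\textstyle\sum l_i\Delta_i
\]
with integers $m\geq1$, $j,j'\geq0$ and $0\leq l_i\leq m$. For every $B\in\fB$, the sheaf $\cE_B:=(f_*\OO_V(B))^{**}$ is weakly positive or zero, and $\det\cE_B\in\Theta$.
\end{enumerate}
\end{theo}

\subsection{Rationally connected fibers and relatively big divisors}
The notation in the next proposition is independent of Setting \ref{setting}.

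\begin{prop}\label{prop-key}
Let $(V,\Delta+\bM)$ be a $\QQ$-factorial generalized klt pair, and set $P:=\Delta+\bM_V$. Let $f\colon V\to Y$ be a fibration onto a smooth variety with rationally connected general fibers. Assume that $D:=K_{V/Y}+P$ is pseudo-effective over $Y$. Then there is a divisor $L$, big over $Y$, such that $L\succeq D$, $L\succeq P$, and for every divisor $H$ on $Y$,
\[
L\succeq f^*H\quad\Longrightarrow\quad cD\succeq f^*H\ \text{ for some }c>0.
\]
\end{prop}

\begin{proof}
We may replace $V$ with a log resolution $\mu\colon V'\to V$, giving the exceptional divisors coefficients close to $1$ in the new admissible divisor $P'$. Indeed, if $L'$ works on $V'$, then $\mu_*L'$ works on $V$, because $\mu^*\mu_*L'\preceq L'+cP'\preceq(1+c)L'$. So assume that $V$ is smooth and $P$ is admissible.

We use induction on the relative dimension. If it is zero, then $K_{V/Y}\geq0$ and we take $L=D$. Assume that it is positive.

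\step{1}{A Mori fiber space at the threshold}
Let $s$ be the least number such that $K_V+sP$ is pseudo-effective over $Y$. The fibers are uniruled, so $0<s\leq1$. Take rational numbers $t_i$ increasing to $s$. A $(K_V+t_iP)$-MMP over $Y$ ends with a Mori fiber space $V_i\to Z_i$ \cite[Lemma 4.4(1)]{BZ16}. The transform $P_i$ of $P$ is ample over $Z_i$, and $K_{V_i}+s_iP_i\sim_{\QQ,Z_i}0$ for some rational $s_i\in(t_i,s]$.

By the ACC for generalized lc thresholds \cite[Theorem 1.5]{BZ16}, the pair $(V_i,sP_i)$ is generalized lc for $i\gg0$. The global ACC \cite[Theorem 1.6]{BZ16} says that numerically trivial generalized lc pairs of fixed dimension, with coefficients in a DCC set, have their coefficients in a finite set. Applied to the general fibers of $V_i\to Z_i$, it excludes a strictly increasing subsequence of $(s_i)$. Hence $s_i=s$ for some $i$. Fix this $i$ and put $Z_0:=Z_i$.

Replace $V$ with a log resolution having a morphism $p\colon V\to V_i$. In the new $P$, multiply the nef part and the strict transform of the old boundary by $s$. This gives an admissible divisor $P'$ such that
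\[
sP\preceq P'\preceq P,\qquad p_*P'=sP_i,
\]
and $K_V+P'$ is pseudo-effective over $Y$.

\step{2}{Construction of $L$}
We have $K_V+P'\sim_{\QQ,Z_0}E_1$ for a $p$-exceptional divisor $E_1$. On a very general fiber over $Z_0$, the divisor $E_1$ is exceptional and pseudo-effective, hence effective. Let $E_h$ be the sum of the $p$-exceptional prime divisors dominating $Z_0$, and set $P'':=P'+\varepsilon E_h$ for a small $\varepsilon>0$. Then $P''$ is admissible. It is big over $Z_0$, because $P'$ is pseudo-effective and $P'+cE_h\geq sp^*P_i$ on a general fiber. Also, $K_V+P''$ has Kodaira dimension zero on that fiber.

By \cite[Lemma 4.4(2)]{BZ16}, the divisor $K_V+P''$ has a minimal model $V''$ over $Z_0$ on which it is relatively semiample. Let $g\colon V''\to Z$ be the associated fibration, so that $Z\to Z_0$ is birational. The canonical bundle formula \cite[Theorem 1.4]{Fil20} gives a generalized klt structure on $Z$ with
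\[
K_{V''}+P''\sim_\QQ g^*(K_Z+P_Z).
\]
The divisor $D_Z:=K_{Z/Y}+P_Z$ is pseudo-effective over $Y$, and the general fibers of $Z\to Y$ are rationally connected. By induction, we obtain a divisor $L_Z$ on a small $\QQ$-factorialization $Z^q$ of $Z$.

Choose resolutions $Z'\to Z^q$ and $\mu\colon U\to V$ with a morphism $h\colon U\to Z'$, such that $\mu$ is an isomorphism over the generic point of $Z_0$. For a divisor $G$ on $Z^q$, put $G_V:=\mu_*h^*G$. Then $K_{V/Y}+P''\sim_\QQ(D_Z)_V+E_2$ with $E_2\geq0$. On a general fiber over $Z_0$ we have $E_2=E_1+\varepsilon E_h$, because the Kodaira dimension is zero. Thus $E_2\geq\varepsilon E_h$, and
\begin{equation}\label{eq-DZ}
(D_Z)_V\preceq K_{V/Y}+P'\preceq D.
\end{equation}
Define $L$ by
\[
sL:=(K_{V/Y}+P'')+P''+(L_Z)_V.
\]
All three terms are pseudo-effective, the first by Lemma \ref{lem-pos}(b). Since $P''\succeq sP$, we get $L\succeq P$ and $L\succeq D$. Since $P''$ is big over $Z_0$ and $L_Z$ is big over $Y$, the divisor $L$ is big over $Y$.

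\step{3}{Conclusion}
After scaling $H$, assume that $sL\succeq f^*H$. Choose an admissible $P_U$ with $\mu_*P_U=P''$. For a small $t>0$, set
\[
B:=K_{U/Z'}+(1-t)P_U+t\mu^*(sL-f^*H).
\]
The last term is pseudo-effective, and it is big and of small degree on a general fiber of $h$. On that fiber $B$ restricts to $(1+t)(K_V+P'')$. By Lemma \ref{lem-pos}(a), the sheaf $h_*\OO_U(mB)$ is nonzero and weakly positive for sufficiently divisible $m$.

Over the big open subset of $Z$ where $Z'\to Z$ is an isomorphism, the pushforward of $B$ to $V''$ is $\QQ$-linearly equivalent to $g^*J$, where
\[
J:=P_Z+t(D_Z+L_Z-H).
\]
Hence $h_*\OO_U(mB)$ embeds in $\OO(mJ)$ there, and $J$ is pseudo-effective on $Z^q$. It follows that $(2+1/t)L_Z\succeq H$. By the choice of $L_Z$ we get $cD_Z\succeq H$, and \eqref{eq-DZ} gives $cD\succeq f^*H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-direct}]
Take $L$ from Proposition \ref{prop-key}. Since $L$ is big over $Y$, for a small $t>0$ we have $P+tL\sim_{\QQ,Y}\Gamma$ with $(V,\Gamma)$ klt. We may also assume $\deg(tL)<\varepsilon_0$. Set $Q:=q(D+tL)$, where $q$ is sufficiently divisible and $qb_i\geq1$ for all $i$. Then (1) and (2) hold.

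Each $B\in\fB$ equals $mq(K_{V/Y}+P_B+tL)$ for an admissible $P_B$ whose coefficients are at most those of $P$. So $\cE_B$ is weakly positive by Lemma \ref{lem-pos}(a). The divisors $Q$ and $M$, and all $\pi$-exceptional divisors, are $\preceq cL$. Also $N\preceq L+f^*K_Y$. Thus \eqref{eq-det} gives $cL\succeq f^*(\det\cE_B-cK_Y)$. By Proposition \ref{prop-key} and $N\succeq_XD$, we have $\det\cE_B-cK_Y\in\Theta$. Since $K_Y\in\Theta$, property (3) follows.
\end{proof}

\subsection{Section rings of the fibers}
The \emph{structure maps} are the multiplications $\cE_B\otimes\cE_{B'}\to\cE_{B+B'}$ and the inclusions $\cE_{mQ-\Delta_i}\to\cE_{mQ}$. For very general $y\in Y$, the fiber of $\cE_B$ is $H^0(F_y,B)$. Let $R_y$ be the collection of these spaces with their structure maps, and put
\[
F^c_y:=\Proj\textstyle\bigoplus_{m\geq0}H^0(F_y,mQ).
\]
By \cite{BCHM10}, this ring is finitely generated and $F_y\dto F_y^c$ is a birational contraction.

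\begin{lemm}\label{lem-rigid}
Let $y,y'\in Y$ be very general points, possibly equal. An isomorphism $\theta\colon R_y\to R_{y'}$ induces a birational map $F_y\dto F_{y'}$ that preserves the log discrepancies of the generalized pairs induced on $X_y$ and $X_{y'}$.
\end{lemm}

\begin{proof}
We identify $F_y^c$ with $F_{y'}^c$ by $\theta$, and work on a common resolution $F''$ of this variety, $F_y$ and $F_{y'}$. Subscripts $y$ and $y'$ denote pullbacks from the two fibers.

A ratio $s/s'$ of sections of $B$ is also a ratio $u/u'$ of sections of some $mQ$. Applying $\theta$ to $su'=s'u$ shows that $|B_y|$ and $|B_{y'}|$ define the same rational map. So their mobile parts on $F''$ are linearly equivalent.

Put $G:=K_{F_y}+(d+1)H_V|_{F_y}$, and fix $m$ such that $mQ_y-G$ has a section. The divisor $G+jqM_y$ is free for all $j\geq0$, by Kodaira vanishing and Castelnuovo-Mumford regularity. Comparing mobile parts gives
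\[
mQ_{y'}+jqM_{y'}\succeq G+jqM_y.
\]
Letting $j\to\infty$ and using symmetry, we get $M_y\equiv M_{y'}$. In the same way $N_y\equiv N_{y'}$. Therefore the crepant boundaries on $F''$ satisfy $\Xi_y\equiv\Xi_{y'}$.

A prime divisor of $F_y^c$ is a component of $\Delta_i|_{F_y}$ if and only if its homogeneous ideal contains $H^0(F_y,mQ-\Delta_i)$ for all sufficiently divisible $m$. This condition is preserved by $\theta$. Hence $\Xi_y-\Xi_{y'}$ is exceptional over $F_y^c$, and it vanishes by the negativity lemma.
\end{proof}

\subsection{A nef class on the base}
Define a divisor class on $Y$ by
\[
\lambda:=f_*(N^{k+1}\cdot A^{d-k}).
\]
By flatness, $\lambda\cdot C=N^{k+1}\cdot A^{d-k}\cdot\bar X_C$ for every curve $C\subset Y$, where $\bar X_C$ is the preimage of $C$ in $\bar X$. So $\lambda$ is nef.

\begin{lemm}\label{lem-lambda}
\begin{enumerate}
\item If $\lambda\equiv0$, then $\delta=0$.
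\item We have $\lambda\in\Theta$.
\item There is $\varepsilon>0$ such that, for every $\eta>0$, the stable base locus of $N-\varepsilon f^*\lambda+\eta A$ on $V$ does not dominate $Y$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We may assume $n>0$. Fix a general $y\in Y$. Suppose that a nonzero section of $mN+A$ vanishes to order $e$ along $X_y$. Restrict it to $\bar X_C$, where $C$ is a general complete intersection curve of fixed degree through $y$, and intersect with $N^kA^{d-k}$. Since $\lambda\cdot C=0$, we get
\[
e\,(N^kA^{d-k}\cdot X_y)\leq N^kA^{d-k+1}\cdot\bar X_C.
\]
So $e$ is bounded independently of $m$. Filtering by the order of vanishing gives $h^0(X,mN+A)\leq c\,h^0(X_y,mN+A)=O(m^k)$.

(2) Put $B_m:=mN+A$, which is relatively ample on $\bar X$. For large divisible $l$, the direct image of $\OO_{\bar X}(lB_m)$ is a subsheaf of full rank of $f_*\OO_V(lB_m)$. By Riemann-Roch, its first Chern class divided by its rank is $l\gamma_m+O(1)$, where
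\[
\gamma_m=\frac{f_*(B_m^{d+1})}{(d+1)\,B_m^d\cdot F}.
\]
The classes $f_*(N^jA^{d+1-j})$ are nef, and $B_m^d\cdot F=O(m^k)$. Hence $\gamma_m\succeq c'm\lambda$ with $c'>0$ independent of $m$. Apply \eqref{eq-det} to $lB_m$, whose degree is $O(lm)$, and divide by $lm$. Letting $l\to\infty$ and then $m\to\infty$ gives $cN\succeq_Xf^*\lambda$.

(3) By (2), some $G_0=cN+E'-f^*\lambda$ is pseudo-effective, with $E'\geq0$ exceptional. Fix a small $t>0$, and apply Lemma \ref{lem-pos}(a) with $G=tG_0+\eta A$ for small $\eta>0$. We have
\[
D+G=(1+tc)N+\eta A+(E+tE')-f^*(K_Y+t\lambda),
\]
and $(1+tc)N+\eta A$ is semiample. Let $A_Y$ be very ample on $Y$. Then $K_Y+\eta A_Y$ is $\QQ$-effective. Since $\psi$ is almost holomorphic, $|c_1A-f^*A_Y|$ is free along a general fiber for some $c_1$.

Set $B:=(1+tc)N-tf^*\lambda+(1+2c_1)\eta A$. Weak positivity now gives sections of $l(B+E'')$, for some $l>0$ and some $\pi$-exceptional $E''\geq0$, whose base ideal contains $\OO_V(-lE'')$ near a general fiber. Since $-B$ is $\pi$-nef, these sections vanish on $lE''$ by the negativity lemma. Hence $|lB|$ is free along a general fiber. Take $\varepsilon=t/(1+tc)$.
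\end{proof}

\begin{prop}\label{prop-curves}
Let $C\subset Y$ be a curve through a very general point with $\lambda\cdot C=0$. Let $V_C$ be the component of $f^{-1}(C)$ dominating $C$. Then $(N-\varepsilon f^*\lambda)\cdot R\geq0$ for every curve $R\subset V$ that meets $V_C$.
\end{prop}

\begin{proof}
Put $G:=N-\varepsilon f^*\lambda$, and suppose that $G\cdot R<0$. By \cite[Proposition 2.8]{ELMNP06}, there is $\sigma>0$ such that, for all small $\eta>0$, every effective divisor $\QQ$-linearly equivalent to $G+\eta A$ has multiplicity at least $\sigma$ along $R$.

Let $U$ be a resolution of $V_C$ containing a prime divisor $w$ that maps to a point of $R$. It is fibered over the normalization of $C$ with general fiber $F$, and $G\equiv N$ on $U$. By Lemma \ref{lem-lambda}(3), the base ideal of a multiple of $G+\eta A$ pulls back to a vertical ideal on $U$. On a resolution of this ideal we have $N+\eta A\equiv M_\eta+Z_\eta$, where $M_\eta$ is nef, $Z_\eta$ is vertical, and $Z_\eta\geq\sigma w$. Put $L_\eta:=N+\eta A+F$. Then
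\[
\vol(L_\eta-\sigma w)\geq(M_\eta+F)^{d+1}\geq(d+1)(N+\eta A)^d\cdot F=:v_\eta\geq c\,\eta^{d-k}.
\]
On the other hand, $\lambda\cdot C=0$ gives
\[
\vol(L_\eta)=v_\eta+(N+\eta A)^{d+1}=v_\eta+O(\eta^{d-k+1}).
\]
So $\vol(L_\eta-\sigma w)/\vol(L_\eta)\to1$ as $\eta\to0$.

Consider the Okounkov body \cite{LM09} of $L_\eta$ for a flag starting with $w$. It lies in a slab $0\leq x_1\leq\tau$, where $\tau>\sigma$ is independent of $\eta\leq1$. It meets $x_1=0$, because $L_\eta$ is nef and big. By convexity, the part with $x_1\leq\sigma$ contains a copy of the body scaled by $\sigma/\tau$. Hence
\[
\vol(L_\eta-\sigma w)\leq\big(1-(\sigma/\tau)^{d+1}\big)\vol(L_\eta),
\]
which is a contradiction.
\end{proof}

\section{MRC fibrations of pairs with nef adjoint divisor}\label{sec-MRC}

\subsection{Case of defect zero}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We use Setting \ref{setting}, so $Y$ denotes a smooth model of the base. We may assume $n>0$.

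\step{1}{A Calabi-Yau model of the base}
Let $\Sigma$ be the set of prime divisors that belong to $\Theta$. By Lemma \ref{lem-kappa} and \cite[V.1.12]{Nak04}, every pseudo-effective $H\in\Theta$ satisfies $H\equiv N_\sigma(H)$. The components of $N_\sigma(H)$ lie in $\Sigma$. An effective divisor supported on $\Sigma$ equals its own negative part, so its components are numerically independent \cite[III.1.10]{Nak04}. Thus $\Sigma$ is finite, and we regard it as a reduced divisor.

For small $\varepsilon>0$, the pair $(Y,\varepsilon\Sigma)$ is klt of numerical dimension zero. It therefore has a good minimal model $Y_1$ \cite{Dru11,Gon11}. The map $Y\dto Y_1$ contracts exactly the components of $N_\sigma(K_Y+\varepsilon\Sigma)$, that is, those of $\Sigma$. Hence $Y_1$ is $\QQ$-factorial and klt, with $K_{Y_1}\sim_\QQ0$. It has canonical singularities, because the canonical divisor of a resolution is exceptional and pseudo-effective, hence effective. Every pseudo-effective $H\in\Theta$ has numerically trivial pushforward to $Y_1$.

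\step{2}{A locally constant birational model}
Let $Y_2\to Y_1$ be a maximally quasi-\'etale Galois cover. By Theorems \ref{thm-direct} and \ref{thm-flat}, the sheaves $\cE_B$ induce numerically flat bundles on $Y_2$. The structure maps are parallel for the canonical connections. So parallel transport between very general points gives isomorphisms $R_y\to R_{y'}$, and these preserve log discrepancies by Lemma \ref{lem-rigid}.

Fix a very general $y$ and a sufficiently divisible $m$. Let $\bG\subset\GL(H^0(F_y,mQ))$ be the Zariski closure of the monodromy group. It acts on $F^c:=F_y^c$, and (F1)--(F3) apply over $Y_2$ and its resolutions.

By \cite{BCHM10}, the map from $V$ to $V^c:=\Proj_Y\bigoplus_lf_*\OO_V(lQ)$ is a birational contraction. Over a big open subset $Y^\circ$ of $Y_1$, which we also regard as open in $Y$, the base change of $V^c$ to $Y_2$ is $W(F^c)$. Indeed, both are subvarieties of $\mathbb P(\cE_{mQ})$ with the same very general fibers.

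Let $Q^c:=\frac1m\OO(1)$ on $W(F^c)$. This class is constant, nef and relatively ample. With $A_2$ ample on $Y_2$, put $\alpha:=(Q^c)^d\cdot A_2^{n-1}$. We compute intersections on a resolution of $W(F^c)$ that maps to $V$. Over $Y^\circ$, the divisor $Q-Q^c$ is exceptional over $W(F^c)$. So $Q\cdot\alpha=0$ by (F2). Also $K_Y\cdot\alpha=0$. Since $\alpha$ is a product of nef classes, Theorem \ref{thm-direct}(2) and $N\preceq D+f^*K_Y$ give
\begin{equation}\label{eq-alpha}
M\cdot\alpha=N\cdot\alpha=\Delta_i\cdot\alpha=0.
\end{equation}
For a prime divisor $T$ of $Y_1$, let $T^\flat$ be the unique prime divisor of $V^c$ over $T$. Its strict transform on $V$ has positive degree on $\alpha$, so it is none of the $\Delta_i$. Therefore
\begin{equation}\label{eq-gauss}
T^\flat\text{ is a divisor on }X\text{ and is not a component of }\Delta.
\end{equation}

\step{3}{The monodromy acts on $X_y$}
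The exceptional divisors over $F^c$ with log discrepancy at most $1$ form a finite, monodromy invariant set. We repeatedly blow up the union of their centers and resolve equivariantly. This yields a $\bG$-equivariant resolution $F'\to F^c$ on which all of them appear. Then every very general fiber of $W(F')$ maps to the corresponding $X_{y'}$ by a birational contraction.

Let $A_W$ be the transform of $A$ on $W(F')$. Then $X_{y'}$ is the $\Proj$ of the section ring of $A_W$ on that fiber. The divisor $A_W$ is Cartier over the smooth locus of $Y_2$. So its class on the fibers is invariant under parallel transport, and a multiple of this class is $\bG$-linearizable. Consequently $\bG$ acts on $F_0:=X_y$, and the map $W(F_0)\dto X$ is an isomorphism from a general fiber onto the corresponding $X_{y'}$.

After blowing up $F'$ further, we may assume that $F'\to F_0$ is an equivariant morphism. The divisor $\Delta|_{F_0}$ and the trace $\Xi'$ of the crepant boundary on $F'$ are invariant under parallel transport.

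\step{4}{Vertical divisors}
Let $v$ be a prime divisor of $X$ that does not dominate $Y$. We show that $v=T^\flat$ for a prime divisor $T$ of $Y_1$.

Since $v$ is not $f$-exceptional, it maps onto a prime divisor $T\subset Y$. Take a resolution $\wt Y\to Y_2$ that maps to $Y$, and let $g\colon W\to\wt Y$ be the base change of $W(F')$. Take a resolution $p\colon\wt V\to W$ that maps to $V$. Let $K_{\wt V}+\wt\Xi$ be the pullback of $K_V+\Xi$, and extend $a(\cdot)$ accordingly. Choose a prime divisor $\wt v\subset\wt V$ mapping onto $v$. Its image is a prime divisor $\wt T\subset\wt Y$.

Put $M_W:=p_*M$ and $N_W:=p_*N$. By the negativity lemma,
\[
Z_M:=p^*M_W-M\geq0,\qquad Z_N:=p^*N_W-N\geq0.
\]
The divisor $Z_N$ is vertical, because $F'\to F_0$ is a morphism.

By (F1), $M_W$ is a constant class plus $g^*\mu$ for some $\mu$. For every ample $\wt A$ on $\wt Y$, we have $\wt A\preceq cA_2$, and so \eqref{eq-alpha} gives $M\cdot(Q^c)^d\cdot\wt A^{n-1}=0$. By (F2), $\mu\cdot\wt A^{n-1}=0$ for all $\wt A$, so $\mu\equiv0$. Thus $M_W$ is numerically equivalent to a constant class. The same holds for $N_W$.

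By Step 3, we have $p_*\wt\Xi=\Xi^\flat+g^*\beta$, where $\Xi^\flat$ is induced by $\Xi'$. By \eqref{eq-gauss}, the divisor $\beta$ is exceptional over $Y_2$. The classes $K_{W/\wt Y}$ and $\Xi^\flat$ are constant. Hence $K_W+p_*\wt\Xi+M_W=N_W$ and (F2) give $K_{\wt Y}+\beta\equiv0$. It follows that $K_{\wt Y}+\beta$ is the pullback of $K_{Y_2}$.

Write $a(\cdot,W)$ and $a(\cdot,Y_i)$ for log discrepancies without boundary. Let $w\subset\wt V$ be a prime divisor mapping onto $\wt T$, and let $m_w$ be its multiplicity in the pullback of $\wt T$. Put $b(w):=a(w,W)-m_w$. Since $g$ is smooth, $b(w)\geq0$, with equality only if $w$ is the strict transform of $g^{-1}(\wt T)$. The identities above give
\begin{equation}\label{eq-a}
a(w)=m_w\,a(\wt T,Y_2)+b(w)-w(\Xi^\flat)-w(Z_M)+w(Z_N).
\end{equation}

\begin{claim}\label{claim}
There is $\varepsilon>0$ such that, for every such $w$ and every integer $l\geq0$,
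\[
(1+\varepsilon)\big(w(\Xi^\flat)+w(Z_M)+l\,w(Z_N)\big)\leq b(w).
\]
\end{claim}

\begin{proof}
Let $\wt F\to F'$ be the restriction of $p$ to a very general fiber, and let $H'$ be very ample on $\wt F$. Choose a relatively ample constant line bundle $H$ on $W$ such that $p^*H|_{\wt F}\sim(d+1)H'+Z_0$ with $Z_0\geq0$. For sufficiently divisible $j$, consider
\begin{align*}
\mathcal S&:=(g\circ p)_*\OO\big(K_{\wt V/\wt Y}+p^*H+j(M+lN)\big),\\
\mathcal V&:=g_*\OO\big(K_{W/\wt Y}+H+j(M_W+lN_W)\big).
\end{align*}
Then $\mathcal S\subset\mathcal V$. After twisting $H$ by a numerically trivial line bundle from $\wt Y$, the line bundle defining $\mathcal V$ is constant. So $\mathcal V$ is numerically flat, and its parallel sections are constant in the local product structure of $W$. The sheaf $\mathcal S$ is weakly positive by Lemma \ref{lem-pos}(a), applied with $G$ a small multiple of $p^*H$. Since $\mathcal V$ is semistable of degree zero, $\det\mathcal S\equiv0$. By Theorem \ref{thm-flat}, $\mathcal S^{**}$ is a parallel subbundle of $\mathcal V$.

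Let $\Phi$ be a general member of the free linear system $|K_{\wt F}+(d+1)H'+j(M+lN)|$, and put $\Gamma_0:=p_*(\Phi+Z_0)$. Transport the corresponding element of $\mathcal S$ to a small polydisc $\Omega$ around a general point of $\wt T$, where $\mathcal S=\mathcal S^{**}$. We obtain a section of $\mathcal S$ whose divisor on $g^{-1}(\Omega)=\Omega\times F'$ is $\Gamma=\Omega\times\Gamma_0$. As it lies in $\mathcal S$, we have
\begin{equation}\label{eq-mult}
j\,w(Z_M+lZ_N)\leq w(\Gamma)+a(w,W).
\end{equation}
On $\wt F$ we have $p^*\Gamma_0=\Phi+Z_0+jZ_M-K_{\wt F/F'}$. So the crepant boundary of $(F',(1+\varepsilon)(\Xi'+\Gamma_0/j))$ on $\wt F$ is
\[
\wt\Xi+\varepsilon(p^*\Xi'+Z_M)+\tfrac{1+\varepsilon}{j}(\Phi+Z_0-K_{\wt F/F'}).
\]
The sub-pair $(\wt F,\wt\Xi)$ is klt. Hence the one above is klt for a fixed small $\varepsilon$ and all large $j$. Its product with $(\Omega,\wt T)$ is then log canonical, which means that
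\[
(1+\varepsilon)\big(w(\Xi^\flat)+w(\Gamma)/j\big)\leq b(w).
\]
Combine this with \eqref{eq-mult} and let $j\to\infty$.
\end{proof}

Letting $l\to\infty$ in Claim \ref{claim} gives $w(Z_N)=0$ for all $w$. So $N=p^*N_W$ over the generic point of $\wt T$. The case $l=0$ and \eqref{eq-a} give
\[
a(\wt v)\geq m_{\wt v}\,a(\wt T,Y_2)+\tfrac{\varepsilon}{1+\varepsilon}\,b(\wt v).
\]
Let $e$ be the ramification index of $\wt v$ over $v$. Under finite crepant pullback, log discrepancies are multiplied by the ramification index. Hence
\[
a(\wt v)=e\,a(v)\leq e,\qquad m_{\wt v}\,a(\wt T,Y_2)=e\,v(f^*T)\,a(T,Y_1)\geq e,
\]
where we used that $Y_1$ is canonical. Thus $b(\wt v)=0$, and $\wt v$ is the strict transform of $g^{-1}(\wt T)$. Since $N_W$ has numerical dimension $k$ on every fiber of $g$, we get $\nu(N|_v)\geq k$.

If $T\in\Sigma$, then $cN\succeq_Xv$. Intersecting with $N^kA^{d+n-k-1}$ and using $\nu(N)=k$ gives $N^kA^{d+n-k-1}\cdot v=0$, a contradiction. So $T$ is a divisor on $Y_1$, and $v=T^\flat$.

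\step{5}{Conclusion}
Let $X'$ be the normalization of $X$ in the function field of $W(F_0)$. By \eqref{eq-gauss} and Steps 3 and 4, the map $X'\dto W(F_0)$ is an isomorphism in codimension one. For the same reasons $X'\to X$ is quasi-\'etale, and the pullback $\Delta'$ of $\Delta$ corresponds to the divisor induced by $\Delta|_{F_0}$.

Pull $W(F_0)$ back to a small $\QQ$-factorialization $Y_3$ of $Y_2$. The transform of $A$ on this pullback is $\QQ$-linearly equivalent to $A^\flat+A_3$, where $A^\flat$ is constant, nef and relatively ample, and $A_3$ comes from $Y_3$. This transform is big, so it remains big after subtracting a small ample divisor from $Y_3$. Intersecting with $(A^\flat)^d$ and using (F2) shows that $A_3$ is big.

Since $K_{Y_3}\sim_\QQ0$, the divisor $A_3$ has an ample model $(Y',A')$ by \cite{BCHM10}. The map $Y_3\dto Y'$ is a birational contraction, and $Y'$ is klt with $K_{Y'}\sim_\QQ0$. By \cite{Tak03}, $\pi_1(Y')=\pi_1(Y_3)$. So the same monodromy defines a locally constant fibration $W'\to Y'$ with fiber $F_0$, on which $A^\flat+A'$ is ample.

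On a common resolution of $Y_3$ and $Y'$, the divisor $A_3-A'$ is effective and exceptional over $Y'$. The direct images of the multiples of $A^\flat$ have the same pullbacks to this resolution. Hence $A^\flat+A_3$ and $A^\flat+A'$ have the same section ring. Therefore $X'\simeq W'$, and $X'\to Y'$ is locally constant with respect to $(X',\Delta')$.

The Galois group of $Y_2/Y_1$ acts on $X'$ with quotient $X$. It maps general fibers of $X'\to Y'$ to fibers. All fibers are algebraically equivalent, so it maps every fiber to a fiber. By the rigidity lemma, it acts on $Y'$. The quotient $Y^*$ receives an equidimensional MRC fibration $X\to Y^*$. The cover $Y'\to Y^*$ is quasi-\'etale, since every prime divisor of $Y'$ is a divisor on $Y_2$. So $Y^*$ is klt with $K_{Y^*}\sim_\QQ0$, and it is canonical as in Step 1. This proves (1)--(3). The last assertion follows from the purity of the branch locus.
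\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iff}]
Sufficiency is Theorem \ref{thm-main} with nef part $N-(K_X+\Delta)$.

Conversely, assume (1)--(3). The monodromy of $X'\to Y'$ preserves an ample class on a rationally connected fiber. So its Zariski closure $\bG$ is linear algebraic. A resolution of $Y'$ has Kodaira dimension zero, so every linear representation of $\pi_1(Y')$ has virtually abelian image \cite[Theorem 7.8]{Cam04}. On a finite \'etale cover, the associated bundles are iterated extensions of flat line bundles. Hence they are numerically flat, and relatively ample constant classes are nef.

The class $K_{X'}+\Delta'$ is constant. We can therefore choose a relatively ample constant class $A^\flat$ such that $A^\flat$ and $A^\flat-(K_{X'}+\Delta')$ are nef. The sum of the Galois conjugates of $A^\flat$ is the pullback of a divisor $N$ on $X$, and both $N$ and $N-(K_X+\Delta)$ are nef.

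Each conjugate is a constant class plus the pullback of some $\mu$. Its $(d+1)$-st power has degree zero over every curve, so $\mu\equiv0$ by (F2). Hence $N^{d+1}$ has degree zero over every curve. Since $k=d$, this means $\lambda\equiv0$, and Lemma \ref{lem-lambda}(1) gives $\delta=0$.
\end{proof}

\subsection{Case of arbitrary defect}
The statements of Theorem \ref{thm-general} do not depend on the smooth model $Y$, so we use Setting \ref{setting}.

\begin{proof}[Proof of Theorem \ref{thm-general}(1)]
Lemma \ref{lem-kappa} gives $\kappa_\sigma(K_Y)\leq\delta$. Let $K\subset\CC(Y)$ be the field generated by the functions $u$ whose polar divisor $(u)_\infty$ lies in $\Theta$. If $u_1,\dots,u_r$ are algebraically independent functions of this kind, then $\kappa(\sum(u_i)_\infty)\geq r$. So $K$ has transcendence degree at most $\delta$, again by Lemma \ref{lem-kappa}. Let $Y\dto S_0$ correspond to the algebraic closure of $K$ in $\CC(Y)$.

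Fix a finite subset $\fB_0\subset\fB$. On a big open subset of $Y$, the frames of the $\cE_B$ with $B\in\fB_0$ form a principal bundle under a product $\bG_0$ of general linear groups. The structure maps among these sheaves define an equivariant map from this bundle to a representation of $\bG_0$. Let $Z$ be the closure of its image.

An invariant function $u\in\CC(Z)^{\bG_0}$ defines a rational function on $Y$. We claim that it lies in $K$. The ideal of denominators of $u$ in $\CC[Z]$ contains a nonzero finite-dimensional submodule $I$. Let $\mathcal I$ be the associated bundle. The inclusions of $I$ and $uI$ in $\CC[Z]$ give a nonzero map $\sigma\colon\mathcal I\to\OO$ such that $u\sigma$ is also regular. So $\sigma$ factors through $\OO(-(u)_\infty)$. Put $\Lambda:=\sum_{B\in\fB_0}\det\cE_B$. For $c\gg0$, the bundle $\mathcal I\otimes\OO(c\Lambda)$ is a direct summand of a sum of tensor products of the $\cE_B$, so it is weakly positive. Hence $c\Lambda\succeq(u)_\infty$, which proves the claim.

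By Rosenlicht's theorem, rational invariants separate general orbits. Let $y,y'$ be very general points of a very general fiber of $Y\dto S_0$. Then the truncations of $R_y$ and $R_{y'}$ to every finite $\fB_0$ are isomorphic. The sets of such isomorphisms are torsors under algebraic groups, so they satisfy the Mittag-Leffler condition. Hence $R_y\simeq R_{y'}$.

Fix $y$ and a resolution $F'$ of $F_y$ on which all divisors with log discrepancy at most $1$ appear. By Lemma \ref{lem-rigid}, there is a birational contraction $F'\dto X_{y'}$ under which the crepant boundary pushes forward to $\Delta|_{X_{y'}}$. Such a contraction is determined by an element of the countable group $\Pic(F')$. So only countably many isomorphism classes of pairs occur. Each class is parametrized by a countable union of constructible sets. Thus one of them occurs over a dense open subset of the fiber, and $\Var(\psi,\Delta)\leq\dim S_0\leq\delta$.
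\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}(2) and (3)]
Let $Y\dto S$ be the nef reduction of $\lambda$ \cite{BCE02}. It is an almost holomorphic fibration, and $\lambda\equiv0$ on its general fibers $Y_s$. A curve $C$ through a very general point is contracted exactly when $\lambda\cdot C=0$, that is, when $\nu(N|_{X_C})=k$.

For very general $s$, every $\lambda$-trivial curve meeting $Y_s$ lies in $Y_s$. Otherwise, on the family of fibers over the image of that curve, $\lambda$ would be trivial on the general fiber and on a multisection. It would then be trivial on the whole family \cite[Section 2]{BCE02}, which contradicts the previous paragraph.

We show that $X\dto S$ is almost holomorphic. This is clear if $\dim S=n$, so assume $\dim Y_s>0$. Take $s$ very general and put $V_s:=f^{-1}(Y_s)$. Let $R$ be a $\pi$-contracted curve meeting $V_s$ at a point $x$. Join $x$ to a very general point of $V_s$ by an irreducible curve in $V_s$, and let $C\subset Y_s$ be its image. Then $x\in V_C$ and $\lambda\cdot C=0$. Since $N\cdot R=0$, Proposition \ref{prop-curves} gives $f^*\lambda\cdot R=0$. So $R\subset V_s$.

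The fibers of $\pi$ are connected, so $\pi^{-1}(\pi(V_s))=V_s$. By the rigidity lemma, $X\dto S$ is a proper morphism over a neighborhood of $s$.

A general fiber $X_s$ is generalized klt with adjoint divisor $N|_{X_s}$. Since $Y_s$ is not uniruled, $X_s\dto Y_s$ is its MRC fibration. The associated nef class is $\lambda|_{Y_s}\equiv0$. So $X_s$ has defect zero by Lemma \ref{lem-lambda}(1). Easy addition \cite[V.2.7]{Nak04} gives $\nu(N)\leq k+\dim S$. This proves (2).

Assume (GA). Then there is a resolution $Y^\sharp$ of $Y$ with a fibration $g\colon Y^\sharp\to S'$ such that $K_Y+t\lambda$ pulls back to a class $g^*H+Z$. Here $H$ is ample, and $Z\geq0$ is exceptional over the minimal model. Since $K_Y\succeq0$, we have $t\lambda\preceq g^*H+Z$. On a very general fiber of $g$, intersect this inequality with powers of an ample divisor from the minimal model. Since $\lambda$ is nef, it follows that $\lambda\equiv0$ on that fiber. Therefore
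\[
\dim S\leq\dim S'=\kappa_\sigma(K_Y+t\lambda)\leq\delta,
\]
by Lemmas \ref{lem-kappa} and \ref{lem-lambda}(2). This proves (3).
\end{proof}

\begin{thebibliography}{ELMNP06}

\bibitem[Amb05]{Amb05} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).

\bibitem[BCE+02]{BCE02} T. Bauer, F. Campana, T. Eckl, S. Kebekus, T. Peternell, S. Rams, T. Szemberg, L. Wotzlaw, \emph{A reduction map for nef line bundles}, Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

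\bibitem[BZ16]{BZ16} C. Birkar, D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016).

\bibitem[Cam04]{Cam04} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004).

\bibitem[CCM21]{CCM21} F. Campana, J. Cao, S. Matsumura, \emph{Projective klt pairs with nef anti-canonical divisor}, Algebr. Geom. 8 (2021).

\bibitem[CH19]{CH19} J. Cao, A. H\"oring, \emph{A decomposition theorem for projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. 28 (2019).

\bibitem[CP19]{CP19} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[DHP13]{DHP13} J.-P. Demailly, C. Hacon, M. P\u aun, \emph{Extension theorems, non-vanishing and the existence of good minimal models}, Acta Math. 210 (2013).

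\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).

\bibitem[Dru11]{Dru11} S. Druel, \emph{Quelques remarques sur la d\'ecomposition de Zariski divisorielle sur les vari\'et\'es dont la premi\`ere classe de Chern est nulle}, Math. Z. 267 (2011).

\bibitem[ELMNP06]{ELMNP06} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye, M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier 56 (2006).

\bibitem[Fil20]{Fil20} S. Filipazzi, \emph{On a generalized canonical bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 21 (2020).

\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GKP16]{GKP16} D. Greb, S. Kebekus, T. Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. 165 (2016).

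\bibitem[Gon11]{Gon11} Y. Gongyo, \emph{On the minimal model theory for dlt pairs of numerical log Kodaira dimension zero}, Math. Res. Lett. 18 (2011).

\bibitem[HIM22]{HIM22} G. Hosono, M. Iwai, S. Matsumura, \emph{On projective manifolds with pseudo-effective tangent bundle}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[HL22]{HL22} J. Han, Z. Li, \emph{Weak Zariski decompositions and log terminal models for generalized pairs}, Math. Z. 302 (2022).

\bibitem[HM07]{HM07} C. Hacon, J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem[HP19]{HP19} A. H\"oring, T. Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kol90]{Kol90} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990).

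\bibitem[KP17]{KP17} S. Kov\'acs, Z. Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. 30 (2017).

\bibitem[LM09]{LM09} R. Lazarsfeld, M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[LP20]{LP20} V. Lazi\'c, T. Peternell, \emph{On generalised abundance, I}, Publ. Res. Inst. Math. Sci. 56 (2020).

\bibitem[LT18]{LT18} S. Lu, B. Taji, \emph{A characterization of finite quotients of abelian varieties}, Int. Math. Res. Not. (2018).

\bibitem[Mat23]{Mat23} S. Matsumura, \emph{On the minimal model program for projective varieties with pseudo-effective tangent sheaf}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

\bibitem[MW]{MW} S. Matsumura, J. Wang, \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.

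\bibitem[MWWZ]{MWWZ} S. Matsumura, J. Wang, X. Wu, Q. Zhang, \emph{Beauville--Bogomolov--Yau decomposition for K\"ahler generalized pairs}, arXiv:2506.23218.

\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[OAI26a]{OAIa} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, 2026, github.com/openai/math.

\bibitem[OAI26b]{OAIb} OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical $\QQ$-pairs}, preprint, 2026, github.com/openai/math.

\bibitem[PT18]{PT18} M. P\u aun, S. Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. 27 (2018).

\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Tak03]{Tak03} S. Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. 14 (2003).

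\bibitem[Vie83]{Vie83} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983).

\bibitem[Wan22]{Wan22} J. Wang, \emph{Structure of projective varieties with nef anticanonical divisors: the case of log terminal singularities}, Math. Ann. 384 (2022).

\end{thebibliography}

\end{document}
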